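\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{openq}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\poset}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\up}{{\uparrow}}

\title{Stability of Homological Approximations in Persistence Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{persistence modules, algebraic stability, spread modules, signed barcodes, relative homological algebra}

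\begin{document}

\begin{abstract}
We prove stability theorems for barcodes made of spreads (also called intervals), and for the signed barcodes obtained by resolving arbitrary persistence modules by spreads. The bounds do not depend on the number of bars, the dimensions of the modules, or the lengths of the resolutions. We first show that the single-source signed barcode, which determines an invariant finer than the rank invariant, is Lipschitz stable when bars are compared by the measure of their symmetric difference. This answers the stability question of Blanchette, Br\"ustle, and Hanson for that invariant. We then prove an algebraic stability theorem in any number of parameters: in a bounded region, closely interleaved modules have closely matched barcodes as long as the bars come from a family without arbitrarily thin necks. Thus the obstruction found by Botnan and Lesnick is the only one. For unrestricted spreads, and in particular for resolutions by all spreads, we prove stability locally at every point.
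\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The barcode of a one-parameter persistence module is useful in data analysis because a small change in the data causes only a small change in the bars. This is the content of the \emph{algebraic stability theorem} \cite{CEH,CCGGO}. If two modules are $\eps$-interleaved, then their bars can be paired off, apart from some short ones, so that paired bars are $\eps$-close. The error does not grow with the number of bars, which is essential since large noisy data sets have many.

With several parameters, the role of a bar is played by a \emph{spread}, that is, a convex and connected subset of the indexing poset. Most modules are not direct sums of spread modules, but they can be \emph{resolved} by them. The terms in even and odd degree then form a \emph{signed barcode}. Botnan, Oppermann, and Oudot \cite{BOO} showed that resolutions by hooks encode the rank invariant. Blanchette, Br\"ustle, and Hanson \cite{BBH} made this into a general theory of \emph{homological invariants}. They proved that finite resolutions by single-source spreads and by upsets exist over every finite poset, and that the former give an invariant finer than the rank invariant. Finite resolutions by all spreads were obtained in \cite{AENY}.

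The stability of these new invariants was left open in \cite[Section~3.4]{BBH}. The established method \cite{OS,BOOS} needs a uniform bound on the lengths of the resolutions, and a stability theorem for direct sums of the chosen spreads. The first does not exist for upsets or for all spreads. The second is false for general spreads, because a spread with a thin neck is close to a direct sum of two spreads \cite[Example~9.1]{BL}. It was known for a few special shapes, such as rectangles \cite{Bje21} and hooks \cite{BOOS}.

In this paper we deal with both difficulties. The length of the resolutions turns out to be irrelevant. As for the shapes, we show that in a bounded region thin necks are the \emph{only} obstruction to stability, and we give a linear bound for the two families introduced in \cite{BBH}.

\subsection{Organization and main results}

Section~\ref{sec:terminology} contains the definitions. In Section~\ref{sec:motivation} we review earlier stability results and identify the ideas that we borrow. In Section~\ref{sec:resolutions} we reduce the stability of signed barcodes to that of unsigned ones, with no hypothesis on global dimension (Proposition~\ref{prop:fold}).

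Section~\ref{sec:single} treats the invariants of \cite{BBH}. Given a translation $\sigma$ of a poset and a finite measure $\mu$, let $\lambda$ be the supremum of $\mu(\sigma^{-1}U\setminus U)$ over all upsets $U$. For the diagonal shift by $k$ on the grid $\{0,\dots,m\}^n$, with the uniform probability measure, we have $\lambda\leq nk/(m+1)$.

\begin{thm}[Theorem~\ref{thm:linear}]\label{thm:mainA}
Let $M$ and $N$ be $\sigma$-interleaved modules over a finite poset. Then their single-source signed barcodes admit a matching in which matched bars satisfy $\mu(I\sd J)\leq 66\lambda$ and unmatched bars satisfy $\mu(I)\leq 22\lambda$. The same holds for upset signed barcodes if $\sigma$ is a diagonal shift on a grid.
\end{thm}

For $n$-parameter modules presented in the unit cube, this yields H\"older stability of the single-source signed barcode, with exponent $1/n$, in the usual bottleneck sense (Corollary~\ref{cor:holder}).

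The next two sections concern arbitrary spreads in $\R^n$. Write $I^r$ for the set of points $x$ such that the cube of radius $r$ about $x$ lies in $I$. We work with families of spreads that are totally bounded for the interleaving distance. This is automatic if the spreads are contained in, or finitely presented in, a fixed cube. In Section~\ref{sec:local} we prove a local result which needs no assumption on shape.

\begin{thm}[Corollary~\ref{cor:allSpreads}]\label{thm:mainB}
For all $n$ and $\delta>0$ there is $\eps>0$ with the following property. Let $M$ and $N$ be $\eps$-interleaved modules presented in $[0,1]^n$, and let $x\in\R^n$. Then their signed barcodes relative to all spreads admit a matching in which every bar $I$ with $x\in I^\delta$ is matched to a bar containing the connected component of $x$ in $I^\delta$.
\end{thm}

In Section~\ref{sec:global} we prove our principal theorem. Call a family $\X$ of spreads \emph{uniformly connected} if for every $r>0$ there is $s>0$ such that, for all $I\in\X$, the set $I^r$ lies in a single connected component of $I^s$.

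\begin{thm}[Theorem~\ref{thm:global} and Proposition~\ref{prop:converse}]\label{thm:mainC}
Let $\X$ be a totally bounded family of spreads in $\R^n$.
\begin{enumerate}
\item Suppose $\X$ is uniformly connected. Then for every $\delta>0$ there is $\eps>0$ such that any two $\eps$-interleaved modules in $\add(\X)$ have $\delta$-matched barcodes. The same holds for signed barcodes, relative to any shift-invariant class, whose bars lie in $\X$.
\item Conversely, if this conclusion holds and $\add(\X)$ is closed under the operations $I\mapsto I^s$, then $\X$ is uniformly connected.
\end{enumerate}
\end{thm}

Part (1) applies, for instance, to all spreads in a cube which are convex in the Euclidean sense. Section~\ref{sec:examples} compares our results with the rank invariant and records what remains open.

\section{Notation and Terminology}\label{sec:terminology}

Throughout, $K$ is any field. A \emph{module} over a poset $\poset$ is a functor from $\poset$ to finite-dimensional $K$-vector spaces. We write $\up A$ for the upset generated by $A$. The entry of a matrix $X$ in row $w$ and column $v$ is $X(w,v)$, and the \emph{support} of $X$ is the set of pairs $(v,w)$ with $X(w,v)\neq0$. The symbol $[v=w]$ is $1$ if $v=w$ and $0$ otherwise.

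\subsection{Spread modules and interleavings}

A subset $I\subseteq\poset$ is \emph{convex} if $x\leq y\leq z$ and $x,z\in I$ imply $y\in I$. It is \emph{connected} if any two of its points are joined by a zigzag of comparable points of $I$. For convex $I$, the module $K_I$ is $K$ on $I$ and zero elsewhere, with identity maps inside $I$. By a \emph{spread} we mean a nonempty, convex, connected set, and we often identify $I$ with $K_I$. A spread is \emph{single-source} if it has a least element. For a family $\X$ of spreads, $\add(\X)$ consists of their finite direct sums.

A \emph{translation} is an order-preserving map $\sigma:\poset\to\poset$ with $x\leq\sigma x$ for all $x$. A \emph{morphism of degree $k$} from $M$ to $N$ is a morphism $M\to N\circ\sigma^k$. These compose, and degrees add. The structure maps give each module an endomorphism $\eta$ of degree one, which commutes with all morphisms. A \emph{$\sigma$-interleaving} is a pair $f:M\to N$, $g:N\to M$ of degree one with $gf=\eta^2$ and $fg=\eta^2$.

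We regard a morphism $\varphi:I\to J$ of degree $k$ between spreads as a function $\poset\to K$ vanishing outside $I\cap\sigma^{-k}J$. Naturality says that
\begin{equation}\label{eqn:natural}
\varphi(x)=\varphi(y)\qquad\text{whenever } x\leq y,\ x\in I,\text{ and }\sigma^ky\in J.
\end{equation}
In particular, $\varphi$ is constant on every connected subset of $I\cap\sigma^{-k}J$. Composition is given by $(\psi\varphi)(x)=\psi(\sigma^kx)\varphi(x)$.

\subsection{Signed barcodes and matchings}

The \emph{barcode} of a direct sum of spread modules is the multiset of its summands, called \emph{bars}. Repeated bars are treated as distinct. We write $f_{JI}:I\to J$ for the components of a morphism $f$ between two such sums.

Let $\Y$ be a class of spreads. A \emph{$\Y$-resolution} of $M$ is a finite exact sequence
\[0\to R_m\to\cdots\to R_0\to M\to0\]
with $R_j\in\add(\Y)$ which remains exact under $\Hom(Y,-)$ for all $Y\in\Y$. Its \emph{signed barcode} is the pair $(\B^+(M),\B^-(M))$ of barcodes of $R_{\rm even}=\bigoplus R_{2j}$ and $R_{\rm odd}=\bigoplus R_{2j+1}$. The homological invariant $[M]_\Y$ of \cite{BBH} is the formal difference of the two. One usually takes the resolution to be minimal, but we will not need this.

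A \emph{matching} of two barcodes is a partial bijection. Following \cite{OS}, a matching of the signed barcodes of $M$ and $N$ is a matching of $\B^+(M)\sqcup\B^-(N)$ with $\B^+(N)\sqcup\B^-(M)$. All of our matchings come from the following standard fact.

\begin{lem}\label{lem:matching}
Let $V_0,V_1$ be finite sets, with some pairs in $V_0\times V_1$ declared admissible. For $i=0,1$, let $S_i\subseteq V_i$, and suppose that some injective linear map $K^{S_i}\to K^{V_{1-i}}$ has nonzero entries only at admissible pairs. Then there is a matching by admissible pairs which covers $S_0\cup S_1$.
\end{lem}

\begin{proof}
A nonzero term of a nonzero maximal minor gives an admissible matching covering $S_i$. By the Mendelsohn--Dulmage theorem \cite{MD}, the union of these two matchings contains one covering both sets.
\end{proof}

\subsection{Spreads in $\R^n$}

For $x\in\R^n$ and $t\in\R$, write $x+t$ for $x+(t,\dots,t)$. Over $\R^n$ we use real degrees: a morphism of degree $t\geq0$ is a morphism $M\to M'(\,\cdot+t)$, and $\eta_t$ is the one given by structure maps. The \emph{interleaving distance} $d$ is the infimum of those $t$ for which a $t$-interleaving exists. A class of spreads is \emph{shift-invariant} if it is closed under $I\mapsto I+t$ for all $t\in\R$.

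The \emph{$r$-core} of a convex set $I$ is the convex set
\[I^r=\{x\mid x-r\in I\text{ and }x+r\in I\}.\]
By convexity, this agrees with the description in the introduction. Since $K_{I^r}(x)$ is the image of $K_I(x-r)\to K_I(x+r)$, the modules $K_I$ and $K_{I^r}$ are $r$-interleaved. Also, $K_I$ is $r$-interleaved with $0$ exactly when $I^r=\emptyset$. If $\varphi:I\to J$ is part of a $t$-interleaving, then
\begin{equation}\label{eqn:core}
\varphi(x)\neq0\ \text{ whenever }x,\,x+2t\in I,\qquad\text{and hence}\qquad I^{r+t}\subseteq J^r\ \text{ for all }r\geq0.
\end{equation}
A \emph{$\delta$-matching} is a matching in which matched bars are $\delta$-interleaved and unmatched bars have empty $\delta$-core.

A module is \emph{presented in} a cube if it has a finite presentation with all generators and relations located in that cube.

\begin{lem}\label{lem:bounded}
The spreads which are contained in, or presented in, a fixed cube form a totally bounded family with respect to $d$.
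\end{lem}

\begin{proof}
For $t>0$, the module $K_I$ is $t$-interleaved with $x\mapsto K_I(t\lfloor x/t\rfloor)$. In both cases only finitely many modules of the latter form occur.
\end{proof}

\section{Motivation and related stability results}\label{sec:motivation}

This section places our theorems among the known ones.

\subsection{Barcodes of spreads}

The basic obstruction to stability is due to Botnan and Lesnick \cite[Example~9.1]{BL}. Here is a version of their example.

\begin{ex}\label{ex:neck}
For $0<t<1/2$, let $I=\big([0,2)\times[2-t,4)\big)\cup\big([2-t,4)\times[0,2)\big)$. This spread consists of two large squares overlapping in a small one, and $I^t$ is a union of two incomparable rectangles. Thus a module with one large bar is $t$-interleaved with a module having two.
\end{ex}

Bjerkevik \cite{Bje21} proved Lipschitz stability for rectangles, and his method was adapted to hooks in \cite{BOOS}. He orders the bars by a sum of coordinates, finds a triangular matrix, and applies Hall's theorem. Our proof of Theorem~\ref{thm:mainA} uses his triangularity argument, with a volume in place of the sum of coordinates. The measure of the symmetric difference is used as a distance between bars in \cite{BSS}.

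For general shapes, the results known to us either depend on the size of the modules or give no bijection. Bjerkevik \cite{Bje25} shows that $\eps$-interleaved modules of pointwise dimension at most $r$ have a common $2r\eps$-refinement, and the bound of Nehme \cite{Neh} for upsets also grows with $r$. Ali, Needham, Stefanou, and Zhou \cite{ANSZ} prove stability for Euclidean-convex spreads in the Hausdorff distance, which ignores multiplicities.

Theorem~\ref{thm:mainC} requires a new argument. In its generality we can only order the bars \emph{locally} in the space of shapes, and the local orders need not fit together. We therefore modify the matrix of the interleaving so as to break all cycles. This step is inspired by the cutting arguments of controlled algebra \cite{Ped}. The nilpotency argument behind Theorem~\ref{thm:mainB} is in the spirit of the Harada--Sai lemma; see \cite{ARS}.

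\subsection{Signed barcodes}

Oudot and Scoccola \cite{OS} proved the stability of multigraded Betti numbers; see also \cite{AP} for minimal projective resolutions. They gave a general criterion, based on Schanuel's lemma, whose constant grows with the relative global dimension. They also observed that it is unclear whether the dimension bounds of \cite{BBH} are of use over $\R^n$. For hooks the criterion was verified in \cite{BOOS}, giving the constant $(2n-1)^2$. For upsets \cite{BOOS} and for all spreads \cite{Aok,BDHS}, the global dimension is unbounded already on two-dimensional grids. We replace Schanuel's lemma with a persistent version of the classical isomorphism between the even and odd parts of a contractible complex, which underlies Whitehead torsion \cite{Coh}.

\section{Relative resolutions and interleavings}\label{sec:resolutions}

In this section, we turn an interleaving of arbitrary modules into an interleaving of direct sums of spread modules.

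\begin{defn}
A translation $\sigma$ is \emph{compatible} with a class of spreads $\Y$ if for each $Y\in\Y$ there is $Y'\in\add(\Y)$ with $\Hom(Y,M\circ\sigma)\simeq\Hom(Y',M)$, naturally in $M$.
\end{defn}

\begin{ex}\label{ex:compatible}\
\begin{enumerate}
\item Over $\R^n$, diagonal shifts are compatible with every shift-invariant class.
\item Every translation is compatible with the class of single-source spreads. Indeed, let $I$ have source $a$, and put $W=\up a\setminus I$. Then $\Hom(K_I,M\circ\sigma)$ is the space of vectors in $M(\sigma a)$ which vanish at $\sigma b$ for all $b\in W$. This is $\Hom(K_{I'},M)$ for $I'=\up\sigma a\setminus\up\sigma W$.
\item On $\{0,\dots,m\}^n$, the diagonal shift $(\sigma x)_i=\min(x_i+k,m)$ is compatible with the class of nonempty upsets. If $U$ is an upset, then so is $\sigma U$. For $y\in\sigma U$, the set $\{x\in U\mid\sigma x\leq y\}$ has a greatest element. Hence $\sigma:U\to\sigma U$ is an initial functor, and $\lim_U(M\circ\sigma)\simeq\lim_{\sigma U}M$. These limits are the required Hom-spaces.
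\end{enumerate}
\end{ex}

The next identity is used here and again in Section~\ref{sec:global}.

\begin{lem}\label{lem:identity}
Let $D,H$ be elements of a ring such that $D^2=0$ and $z=DH+HD$ is central. Put $H'=HDH$. Then $DHD=zD$, $DH'+H'D=z^2$, and $H'^2=0$.
\end{lem}

\begin{proof}
We have $DHD=(z-HD)D=zD$, and so $DH'+H'D=z(DH+HD)=z^2$. Moreover $DH^2=zH-HDH=H^2D$. Thus $H'^2=HDH^2DH=H^3D^2H=0$.
\end{proof}

\begin{prop}\label{prop:fold}
Let $\sigma$ be compatible with $\Y$, and let $R_\bullet$ and $R'_\bullet$ be $\Y$-resolutions of $\sigma$-interleaved modules. Then $R_{\rm even}\oplus R'_{\rm odd}$ and $R'_{\rm even}\oplus R_{\rm odd}$ are $\sigma^{11}$-interleaved.
\end{prop}

\begin{proof}
By compatibility, both resolutions stay $\Hom(\Y,-)$-exact after precomposition with any power of $\sigma$. The comparison theorem therefore lifts the interleaving to chain maps $f:R_\bullet\to R'_\bullet$ and $g:R'_\bullet\to R_\bullet$ of degree one. It also gives homotopies $s,s'$ of degree two with
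\[gf-\eta^2=\partial s+s\partial,\qquad fg-\eta^2=\partial s'+s'\partial.\]
Consider the following endomorphisms of $R'_\bullet\oplus R_\bullet$, of degrees $1$, $2$, and $3$:
\[D=\begin{pmatrix}\eta\partial&f\\0&-\eta\partial\end{pmatrix},\qquad
H_0=\begin{pmatrix}-s'&0\\\eta g&s\end{pmatrix},\qquad
L=\begin{pmatrix}0&fs-s'f\\0&0\end{pmatrix}.\]
Then $D^2=0=L^2$ and $DH_0+H_0D=\eta^3+L$. The last equation shows that $L$ commutes with $D$. Hence $H=(\eta^3-L)H_0$ satisfies $DH+HD=\eta^6$. By Lemma~\ref{lem:identity}, the endomorphism $\eta^{10}D+HDH$, of degree $11$, has square $\eta^{22}$. It exchanges the two modules in the statement.
\end{proof}

\begin{rem}\label{rem:exist}
A module $M$ over $\R^n$ presented in $[0,1]^n$ has resolutions, relative both to the finitely presented single-source spreads and to all finitely presented spreads, whose bars are presented in $[0,1]^n$. For all spreads, this is \cite[Theorem~A and Proposition~B]{BDHS}. For single-source spreads, write $M=M_0\circ\lfloor-\rfloor$, where $M_0$ is a module over a finite grid in the cube, $\lfloor-\rfloor$ rounds down to that grid, and the value is zero where rounding is undefined. The module $M_0$ has a finite single-source resolution by \cite[Theorem~1.2]{BBH}. The computation in Example~\ref{ex:compatible}(2), with $\lfloor-\rfloor$ in place of $\sigma$, shows that it extends to one of $M$. We always use such resolutions for modules presented in $[0,1]^n$.
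\end{rem}

\section{Stability for single-source spreads and upsets}\label{sec:single}

In this section, $\poset$ is any poset, $\sigma$ is a translation, and $\mu$ is a finite measure for which upsets are measurable. We put
\[\lambda=\lambda(\sigma)=\sup\{\mu(\sigma^{-1}U\setminus U)\mid U\text{ an upset}\},\]
and note that $\lambda(\sigma^k)\leq k\lambda(\sigma)$. For a spread $I$, both $U_I=\up I$ and $W_I=U_I\setminus I$ are upsets. Define
\[\Delta(I,J)=\mu(U_I\sd U_J)+\mu(W_I\sd W_J),\]
so that $\mu(I\sd J)\leq\Delta(I,J)$.

\begin{prop}\label{prop:volume}
Let $\X$ be the class of single-source spreads or the class of connected upsets. If $M,N\in\add(\X)$ are $\sigma$-interleaved, then their barcodes have a matching in which matched bars satisfy $\Delta(I,J)\leq6\lambda$ and unmatched bars satisfy $\mu(I)\leq2\lambda$.
\end{prop}

\begin{proof}
Let $a_I$ be the source of $I$ in the first case, and any point of $I$ in the second. A nonzero morphism $\varphi:I\to J$ of degree one satisfies
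\begin{equation}\label{eqn:contain}
\sigma U_I\subseteq U_J\qquad\text{and}\qquad\sigma W_I\subseteq W_J.
\end{equation}
In the first case, $\varphi(a_I)\neq0$ gives $\sigma a_I\in J$, and \eqref{eqn:natural} rules out $\sigma b\in J$ for $b\in W_I$. In the second, $W_I=\emptyset$, and \eqref{eqn:natural} together with connectedness shows that $\varphi$ is constant on $I$. Put $\alpha(I)=\mu(U_I)+\mu(W_I)$. By \eqref{eqn:contain}, both $\mu(U_I\setminus U_J)$ and $\mu(W_I\setminus W_J)$ are at most $\lambda$. Therefore
\begin{equation}\label{eqn:alpha}
\alpha(J)\geq\alpha(I)-2\lambda\qquad\text{and}\qquad\Delta(I,J)\leq\alpha(J)-\alpha(I)+4\lambda.
\end{equation}

Let $(f,g)$ be the interleaving, and define scalar matrices by $A(J,I)=f_{JI}(a_I)$ and $B(I,J)=g_{IJ}(a_J)$. Let $S$ be the set of bars of $M$ with $\mu(I)>2\lambda$. We claim that
\begin{equation}\label{eqn:triangular}
(BA)(I',I)=[I=I']\qquad\text{for }I,I'\in S\text{ with }\alpha(I')\leq\alpha(I).
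\end{equation}
Suppose first that $\sigma^2a_I\in I'$. Whenever $A(J,I)\neq0$, we then have $g_{I'J}(\sigma a_I)=g_{I'J}(a_J)$. So \eqref{eqn:triangular} is the equation $gf=\eta^2$ evaluated at $a_I$.

Now suppose that $\sigma^2a_I\notin I'$. If $I=I'$, or if some product $B(I',J)A(J,I)$ is nonzero, then $\sigma^2a_I\in W_{I'}$. We are then in the single-source case, and $U_I\subseteq\sigma^{-2}W_{I'}$. This gives
\[\alpha(I')=2\mu(W_{I'})+\mu(I')\geq2\mu(U_I)-4\lambda+\mu(I')=\alpha(I)+\mu(I)+\mu(I')-4\lambda>\alpha(I),\]
a contradiction. So both sides of \eqref{eqn:triangular} vanish, and the claim holds.

Let $\bar A$ be obtained from $A$ by deleting the entries with $\alpha(J)>\alpha(I)+2\lambda$. By \eqref{eqn:alpha}, a deleted entry contributes to $(BA)(I',I)$ only if $\alpha(I')>\alpha(I)$. Thus \eqref{eqn:triangular} also holds for $B\bar A$, whose $S\times S$ block is therefore unitriangular. Hence $\bar A$ is injective on $K^S$. By \eqref{eqn:alpha}, its nonzero entries satisfy $\Delta(I,J)\leq6\lambda$. We exchange $M$ and $N$ and apply Lemma~\ref{lem:matching}.
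\end{proof}

Our first main theorem follows.

\begin{thm}[Theorem~\ref{thm:mainA}]\label{thm:linear}
Let $\Y$ be a class of single-source spreads, or a class of connected upsets, which is compatible with $\sigma$. Then the signed barcodes of any $\Y$-resolutions of two $\sigma$-interleaved modules have a matching in which matched bars satisfy $\Delta(I,J)\leq66\lambda$ and unmatched bars satisfy $\mu(I)\leq22\lambda$. In particular, this holds for the classes in Example~\ref{ex:compatible}(2) and (3).
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:volume} to the $\sigma^{11}$-interleaving of Proposition~\ref{prop:fold}.
\end{proof}

\begin{coro}\label{cor:holder}
Let $M$ and $N$ be $\eps$-interleaved modules presented in $[0,1]^n$. Then their single-source signed barcodes are $\delta$-matched whenever $2(33n\eps)^{1/n}<\delta\leq1$.
\end{coro}

\begin{proof}
Let $\mu$ be Lebesgue measure on $[0,2]^n$. Shifting one coordinate at a time shows that $\lambda\leq n2^{n-1}\eps$, so $66\lambda<\delta^n$. Suppose that $U,U'$ are upsets with $\mu(U\setminus U')<\delta^n$, and that $U$ is generated in $[0,1]^n$. Then $U+\delta\subseteq U'$, since otherwise the cube $[a,a+\delta]$ would lie in $U\setminus U'$ for some generator $a$. For matched bars, the four inclusions of this kind induce a $\delta$-interleaving between $K_I=K_{U_I}/K_{W_I}$ and $K_J=K_{U_J}/K_{W_J}$. For an unmatched bar we get $U_I+\delta\subseteq W_I$, so $I^\delta=\emptyset$.
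\end{proof}

\section{Local stability for arbitrary spreads}\label{sec:local}

From now on we work over $\R^n$. In this section, we show that the part of a bar which can be reached from a given point without crossing a thin neck is always stable.

Let $C_\delta(I,x)$ be the connected component of $x$ in $I^\delta$, taken to be empty if $x\notin I^\delta$. We say that $I$ and $J$ \emph{$\delta$-agree at $x$} if $C_\delta(I,x)\subseteq J$ and $C_\delta(J,x)\subseteq I$.

\begin{lem}\label{lem:agree}
Let $x\in I^\delta$, and let $\varphi:I\to J$ and $\psi:J\to I$ have degrees $t,t'$ with $u=t+t'\leq\delta/2$. If $(\psi\varphi)(x)\neq0$, then $I$ and $J$ $\delta$-agree at $x$.
\end{lem}

\begin{proof}
The set $\{y+v\mid y\in C_\delta(I,x),\ -u\leq v\leq u\}$ is connected and lies in $I\cap(I-u)$. So $\psi\varphi$, and with it $\varphi$, is nonzero throughout this set. For $y\in C_\delta(I,x)$ we get $\varphi(y-t)\neq0$, and thus $y\in J$. We also get $(\varphi\psi)(x+t)=\varphi(x+u)\psi(x+t)\neq0$. If $x\in J^\delta$, the same argument applied to $\varphi\psi$ now gives $C_\delta(J,x)\subseteq I$.
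\end{proof}

\begin{thm}\label{thm:local}
Suppose that a family of spreads $\X$ is covered by $m$ sets of diameter less than $\delta/4$, and put $\eps=\delta/(8m)$. Let $M,N\in\add(\X)$ be $\eps$-interleaved, and let $x\in\R^n$. Then their barcodes have a matching which covers every bar $I$ with $x\in I^\delta$, and in which matched bars $\delta$-agree at $x$.
\end{thm}

\begin{proof}
Let $(f,g)$ be the interleaving, and let $S$ be the set of bars $I$ of $M$ with $x\in I^\delta$. For $I\in S$ and a bar $J$ of $N$, put $B(I,J)=g_{IJ}(x+\eps)$. Put $A(J,I)=f_{JI}(x)$ if $I$ and $J$ $\delta$-agree at $x$, and $A(J,I)=0$ otherwise. By Lemma~\ref{lem:matching} and symmetry, it suffices to show that $E=1-BA$ is nilpotent.

Since $gf=\eta_{2\eps}$, the entry $E(I',I)$ is the sum of $(g_{I'J}f_{JI})(x)$ over those $J$ which do not $\delta$-agree with $I$ at $x$. Suppose $E^m\neq0$. Then there are morphisms
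\[I_0\to J_0\to I_1\to\cdots\to J_{m-1}\to I_m\]
of degree $\eps$, with $I_l\in S$, such that each composite $I_l\to I_{l+1}$ is nonzero at $x$ and no $J_l$ $\delta$-agrees with $I_l$ at $x$. By \eqref{eqn:natural}, each of these composites is nonzero at $x+v$ for $0\leq v\leq\delta/2$. For some $i<j$, the bars $I_i$ and $I_j$ are $(\delta/4)$-interleaved. By \eqref{eqn:core}, the resulting morphism $I_j\to I_i$ is nonzero at the same points. The composite $I_i\to J_i\to\cdots\to I_j\to I_i$ has degree at most $2m\eps+\delta/4=\delta/2$, and so it is nonzero at $x$. This contradicts Lemma~\ref{lem:agree}.
\end{proof}

\begin{coro}[Theorem~\ref{thm:mainB}]\label{cor:allSpreads}
For all $n$ and $\delta>0$ there is $\eps>0$ such that, at every $x\in\R^n$, the conclusion of Theorem~\ref{thm:local} holds for the signed barcodes, relative to all finitely presented spreads, of any two $\eps$-interleaved modules presented in $[0,1]^n$.
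\end{coro}

\begin{proof}
Combine Theorem~\ref{thm:local} with Lemma~\ref{lem:bounded}, Proposition~\ref{prop:fold}, and Remark~\ref{rem:exist}.
\end{proof}

\section{The algebraic stability theorem for uniformly connected spreads}\label{sec:global}

The matching of Theorem~\ref{thm:local} depends on $x$. In this section, we construct a single matching when there are no thin necks. We first attach scalars to morphisms between nearby spreads, and find local substitutes for the function $\alpha$ of Section~\ref{sec:single}. We then prove a cutting lemma for matrices, which compensates for the lack of a global function.

\subsection{Morphisms between nearby spreads}

\begin{defn}\label{def:uc}
A family of spreads $\X$ is \emph{uniformly connected} if for every $r>0$ there is $s(r)\in(0,r]$ such that, for all $I\in\X$, any two points of $I^r$ lie in the same connected component of $I^{s(r)}$.
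\end{defn}

In the next two lemmas, $\X$ is uniformly connected and totally bounded.

\begin{lem}\label{lem:near}
Let $r,\theta>0$. There are $\theta_0(r)>0$ and $\kappa_0(r,\theta)>0$ such that the following hold for all $I,J\in\X$.
\begin{enumerate}
\item If $d(I,J)\leq\theta_0$, then every morphism $I\to J$ of degree at most $\theta_0$ is constant on $I^r$.
\item If $\varphi:I\to J$ and $\psi:J\to I$ have degrees at most $\kappa_0$, and $(\psi\varphi)(x)\neq0$ for some $x\in I^r$, then $d(I,J)\leq\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $\theta_0=s(r)/3$. By \eqref{eqn:core}, $I^{s(r)}\subseteq I\cap(J-t)$ for $0\leq t\leq\theta_0$. A morphism of degree $t$ is thus constant on each component of $I^{s(r)}$.

(2) Put $\rho=\min(r,\theta)/2$ and $\kappa_0=s(\rho)/2$. Let $t,t'$ be the degrees of $\varphi,\psi$, and put $u=t+t'$ and $c=(\psi\varphi)(x)$. Since $u\leq s(\rho)$, an endomorphism of degree $u$ of a member of $\X$ is constant on its $\rho$-core. Hence $\psi\varphi=c$ on $I^\rho$, and so $I^\rho+t\subseteq J$. As $x\in I^{2\rho}$, it follows that $x+t\in J^\rho$ and, by \eqref{eqn:natural}, that $\varphi(x+u)=\varphi(x)$. Thus $(\varphi\psi)(x+t)=c$, and $\varphi\psi=c$ on $J^\rho$.

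The morphism $\zeta=\psi\varphi-c\eta_u$ vanishes on $I^\rho$. If $y$ and $y+u+2\rho$ lie in $I$, then $y+\rho\in I^\rho$, and $\zeta(y)=\zeta(y+\rho)=0$ by \eqref{eqn:natural}. So $\eta_{2\rho}\zeta=0$, and likewise $\eta_{2\rho}(\varphi\psi-c\eta_u)=0$. Therefore $\eta_{2\rho-t}\varphi$ and $c^{-1}\eta_{2\rho-t'}\psi$ form a $2\rho$-interleaving.
\end{proof}

Fix $\delta>0$ and put $\tau=\delta/16$. Given $Z\in\X$ and $x\in Z^\delta$, we call $\U=\{I\in\X\mid d(I,Z)<\tau\}$ a \emph{chart}. By \eqref{eqn:core}, $x\in I^{15\tau}$ for all $I\in\U$. For $I,J\in\U$, let $e(I,J)$ be the infimum of the degrees of the morphisms $I\to J$ which are nonzero at $x$.

\begin{lem}\label{lem:potential}
The function $e$ satisfies the triangle inequality. Moreover, there are a function $\alpha:\U\to[0,2\tau]$ and numbers $\beta(\rho)>0$, for $\rho>0$, such that for all $I,J\in\U$:
\begin{enumerate}
\item $\alpha(J)\geq\alpha(I)-e(I,J)$;
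\item if $e(I,J)\leq\beta(\rho)$ and $d(I,J)\geq\rho$, then $\alpha(J)-\alpha(I)>\beta(\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eqn:core}, we have $e\leq d<2\tau$ on $\U$. If $\psi$ is a morphism of degree less than $2\tau$ between members of $\U$, then $\psi(x+t)=\psi(x)$ for $0\leq t<2\tau$ by \eqref{eqn:natural}. This gives the triangle inequality.

Choose a dense sequence $(Y_j)_{j\geq1}$ in $\U$, and put $\alpha(I)=\sum_j2^{-j}e(I,Y_j)$. Then (1) follows from the triangle inequality. For (2), let $\kappa=\kappa_0(15\tau,\rho/2)$. By total boundedness, there is $m$ such that every member of $\U$ is within $\kappa/4$ of one of $Y_1,\dots,Y_m$. Put $\beta(\rho)=2^{-m}\kappa/5$. Under the hypotheses of (2), Lemma~\ref{lem:near}(2) forces $e(J,I)\geq\kappa$. Take $j\leq m$ with $d(I,Y_j)\leq\kappa/4$. Then $e(I,Y_j)\leq\kappa/4$ and $e(J,Y_j)\geq3\kappa/4$. Estimating the other terms as in (1), we get
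\[\alpha(J)-\alpha(I)\geq2^{-m}\kappa/2-e(I,J)>\beta(\rho).\qedhere\]
\end{proof}

\subsection{Cutting approximate involutions}

This subsection is pure linear algebra. Let $\Gamma$ be a finite directed graph whose vertex set $V$ is divided into \emph{even} and \emph{odd} vertices. Paths are directed, may repeat vertices, and may have length zero. Suppose that certain paths in $\Gamma$ are declared \emph{bad}, and that every path with a bad subpath is bad. For a matrix $\Phi$ indexed by $V$, a \emph{$\Phi$-path} is a path in the support of $\Phi$.

\begin{defn}
A matrix $\Phi$ indexed by $V$ is an \emph{approximate involution of range $k$} if
\begin{enumerate}
\item each pair in the support of $\Phi$ consists of vertices of opposite parity, joined by a path in $\Gamma$ of length at most $k$; and
\item each pair in the support of $\Phi^2-1$ is joined by a bad path of length at most $k$.
\end{enumerate}
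\end{defn}

Suppose that a function can decrease only slowly along $\Phi$-paths. The next lemma modifies $\Phi$ so that it can also increase only slowly. It is important that the cost does not depend on the size of $V$.

\begin{lem}\label{lem:cut}
For every integer $h\geq1$ there is an integer $c=c(h)\geq1$ with the following property. Let $\Phi$ be an approximate involution of range $k$, let $O\subseteq V$, and let $u:O\to[-h,h]$. Suppose $u(w)\geq u(v)-1$ for all $(v,w)\in O\times O$ in the support of $\Phi$. Then there is an approximate involution $\Phi'$ of range $ck$ such that, for every $(v,w)$ in its support:
\begin{enumerate}
\item there is a $\Phi$-path from $v$ to $w$ of length at most $c$;
\item if all paths in $\Gamma$ of length at most $ck$ starting at $v$ stay in $O$, then $|u(w)-u(v)|\leq3$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof, \emph{bounded} means bounded in terms of $h$ alone, and a path in $\Gamma$ is \emph{short} if its length is at most a bounded multiple of $k$. Call a matrix
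\begin{itemize}
\item \emph{local} if each pair in its support is joined by a $\Phi$-path of bounded length;
\item \emph{negligible} if each such pair is joined by a short bad path;
\item \emph{peripheral} if each such pair is joined by a short path meeting $V\setminus O$.
\end{itemize}
Each class is closed under sums, under replacing entries by zero, and under multiplication on either side by local matrices. We will use only a bounded number of these operations. Write $X\equiv Y$ if $X-Y$ is the sum of a negligible and a peripheral matrix.

For $v\in O$, let $\ell(v)$ be the integer in $(u(v)-1,u(v)+1]$ with the same parity as $v$. For a matrix $X$, let $X_j$ be its part supported on the pairs $(v,w)\in O\times O$ with $\ell(w)-\ell(v)=j$. If $X$ is local then $X\equiv\sum_jX_j$. If $X\equiv Y$ then $X_j\equiv Y_j$.

For $(v,w)\in O\times O$ in the support of $\Phi$, the integer $\ell(w)-\ell(v)$ is odd and greater than $-3$. Thus
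\[\Phi\equiv\widetilde\Phi:=D+H+\Phi_3+\Phi_5+\cdots,\qquad\text{where }D=\Phi_{-1},\quad H=\Phi_1.\]
The parts with $j=-2$ and $j=0$ of the relation $\widetilde\Phi^2\equiv1$ are $D^2\equiv0$ and $DH+HD\equiv1$. Put $\Psi=D+HDH$. The computation in Lemma~\ref{lem:identity} gives $DHD\equiv D$ and $\Psi^2\equiv1$. Note that $\Psi=\Psi_{-1}+\Psi_1$.

The parts of $\widetilde\Phi\Psi$ with $j\leq0$ are $D^2\equiv0$ and $DHDH+HD\equiv1$. Let $\pi$ be the projection onto the even vertices, and put
\[L=\sum_{j>0}(\widetilde\Phi\Psi)_j\,\pi,\qquad T=1+L.\]
Then $T\pi\equiv\Phi\Psi\pi$, and $T$ is the identity on the odd vertices. The matrix $L$ preserves parity and raises $\ell$ by at least $2$, so $L^{h+1}=0$. Hence $T$ is invertible and $T^{-1}$ is local. Since $\Psi$ reverses parity, we have
\[\Phi T\pi\equiv\Phi^2\Psi\pi\equiv\Psi\pi=T\Psi\pi,\qquad
T\Psi(1-\pi)\equiv\Phi\Psi^2(1-\pi)\equiv\Phi(1-\pi)=\Phi T(1-\pi).\]
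Thus $T^{-1}\Phi T\equiv\Psi$. By distributing the entries of the difference, we can write $T^{-1}\Phi T-\Psi=X+Y$, where $X$ is negligible, $Y$ is peripheral, and both are local and reverse parity. Define
\[\Phi'=T^{-1}\Phi T-X=\Psi+Y.\]
This matrix is local and reverses parity. The first expression shows that $\Phi'^2-1$ is negligible. For $c$ large enough, a pair as in (2) is not in the support of $Y$, and so it is in the support of $\Psi$. Then $|\ell(w)-\ell(v)|=1$, which proves (2).
\end{proof}

\subsection{The stability theorem and its converse}

We can now prove our principal result.

\begin{thm}[Theorem~\ref{thm:mainC}(1)]\label{thm:global}
Let $\X$ be a totally bounded, uniformly connected family of spreads in $\R^n$, and let $\delta>0$. There is $\eps>0$ such that the following hold for all $\eps$-interleaved modules $M$ and $N$.
\begin{enumerate}
\item If $M,N\in\add(\X)$, then their barcodes are $\delta$-matched.
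\item If $\Y$ is shift-invariant and $M,N$ have $\Y$-resolutions whose bars lie in $\X$, then the resulting signed barcodes are $\delta$-matched.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:fold}, part (2) follows from (1) after dividing $\eps$ by $11$. We prove (1). Put $\tau=\delta/16$ and $\X_\delta=\{I\in\X\mid I^\delta\neq\emptyset\}$, which we may assume to be nonempty.

\smallskip
\emph{Step 1: The constants.} Choose $Z_1,\dots,Z_p\in\X_\delta$ such that each member of $\X_\delta$ is within $\tau/8$ of one of them, and choose $x_i\in Z_i^\delta$. This gives charts $\U_i$ with functions $e_i$ and $\alpha_i$. By taking a minimum, we may use the same $\beta$ for all of them in Lemma~\ref{lem:potential}. Put $\beta_0=\beta(\tau/8)$.

A \emph{wall} is a pair $(i,a)$, where $1\leq i\leq p$ and $a\in[0,2\tau]$ is an integer multiple of $\beta_0$. Number the walls $1,\dots,q$. Choose integers $h_q,h_{q-1},\dots,h_1$, in this order, with $h_\nu>6\prod_{\nu'>\nu}c(h_{\nu'})$. Put $k_\nu=2\prod_{\nu'\leq\nu}c(h_{\nu'})$ and $k=k_q$, so that
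\begin{equation}\label{eqn:heights}
h_\nu>6k/k_\nu.
\end{equation}
Next, choose positive numbers $\theta$, $\kappa$, $\gamma$, and $\eps$, in this order, such that
\begin{gather*}
\theta\leq\theta_0(\delta/4),\qquad k\theta\leq\tau/16,\qquad 2\kappa\leq\min\{\theta,\ \kappa_0(3\delta/4,\theta/2)\},\qquad\gamma=\beta(\kappa)/2,\\
\eps\leq\kappa,\qquad(2\tau/\gamma)k\eps\leq\beta_0,\qquad2h_\nu k\eps\leq\gamma\quad\text{for all }\nu.
\end{gather*}
None of these choices involves $M$ or $N$.

\smallskip
\emph{Step 2: An approximate involution.} Let $(f,g)$ be an $\eps$-interleaving of $M$ and $N$. Let $V$ consist of the bars $I$ of $M$ and of $N$ with $I^{\delta/2}\neq\emptyset$. Those of $M$ are even and those of $N$ are odd. If $I,J\in V$ have opposite parity and $d(I,J)\leq\theta$, then the component $I\to J$ of the interleaving is constant on $I^{\delta/4}$ by Lemma~\ref{lem:near}(1). Let $\Phi(J,I)$ be this constant, and let all other entries of $\Phi$ be zero. Let $\Gamma$ be the support of $\Phi$. Declare a path bad if it contains a vertex with empty $(3\delta/4)$-core, or two vertices at distance at least $\kappa$.

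We claim that $\Phi$ is an approximate involution of range $2$. A pair $(I,I')$ in the support of $\Phi^2-1$ is joined by a path of length $0$ or $2$. So it suffices to show that $\Phi^2(I',I)=[I=I']$ when $I,I'$ have the same parity, $d(I,I')<\kappa$, and there is a point $x\in I^{3\delta/4}$. By symmetry, suppose they are even. Then
\[\sum_J(g_{I'J}f_{JI})(x)=[I=I'],\]
where $J$ runs over all bars of $N$. Suppose the term for $J$ is nonzero. A $\kappa$-interleaving provides a morphism $I'\to I$ which is nonzero at $x+2\eps$, by \eqref{eqn:core}. Lemma~\ref{lem:near}(2), applied to $I\to J$ and $J\to I'\to I$, gives $d(I,J)\leq\theta/2$. Hence $d(J,I')\leq\theta$. We may thus restrict the sum to those $J$ within $\theta$ of both $I$ and $I'$. For these we have $x+\eps\in J^{\delta/2}$ by \eqref{eqn:core}. So $J\in V$, and its term equals $\Phi(I',J)\Phi(J,I)$. This proves the claim.

We record three properties of $\Gamma$.
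\begin{enumerate}
\item[(a)] A path of length at most $k$ has diameter at most $k\theta\leq\tau/16$.
\item[(b)] An edge $(I,J)$ with both ends in $\U_i$ has $e_i(I,J)\leq\eps$, since $x_i\in I^{\delta/4}$. In particular, $\alpha_i$ decreases by at most $\eps$ along it.
\item[(c)] Along a bad path in $\U_i$ of length at most $k$, the function $\alpha_i$ increases by at least $\gamma$.
\end{enumerate}
For (c), note that $x_i$ lies in the $(3\delta/4)$-core of every member of $\U_i$. So the path has a subpath whose ends are at distance at least $\kappa$. By (b) and Lemma~\ref{lem:potential}(2), $\alpha_i$ increases by more than $\beta(\kappa)=2\gamma$ along this subpath. It decreases by at most $k\eps\leq\gamma$ along the rest.

\smallskip
\emph{Step 3: Cutting along the walls.} If the $\nu$-th wall is $(i,a)$, put $O_\nu=\{I\in V\mid d(I,Z_i)\leq3\tau/4\}$. For $I\in O_\nu$, let $u_\nu(I)$ be the point of $[-h_\nu,h_\nu]$ nearest to $(\alpha_i(I)-a)/(k\eps)$. By (a) and (b), $u_\nu$ decreases by at most $1$ along any path of length at most $k$ with both ends in $O_\nu$.

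We may therefore apply Lemma~\ref{lem:cut} to $(O_1,u_1),\dots,(O_q,u_q)$ in turn, starting from $\Phi^{(0)}=\Phi$. The graph $\Gamma$ and its bad paths stay fixed. This yields approximate involutions $\Phi^{(\nu)}$ of range $k_\nu$. Write $\Omega=\Phi^{(q)}$. By Lemma~\ref{lem:cut} and (a), the following hold for the $\nu$-th wall $(i,a)$.
\begin{enumerate}
\item[(d)] Each pair in the support of $\Omega$ is joined by a $\Phi^{(\nu)}$-path of length at most $k/k_\nu$.
\item[(e)] If $(I,J)$ is in the support of $\Phi^{(\nu)}$ and $d(I,Z_i)\leq\tau/2$, then $|u_\nu(J)-u_\nu(I)|\leq3$.
\end{enumerate}

\smallskip
\emph{Step 4: Nilpotency.} Let $S$ be the set of bars of $M$ which lie in $\X_\delta$, and let $E$ be the $S\times S$ block of $1-\Omega^2$. We claim that $E$ is nilpotent. Otherwise, there is an infinite sequence $I_0,I_1,\dots$ in $S$ whose consecutive pairs lie in the support of $E$. Each such pair is joined by a bad path of length at most $k$.

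Choose $i$ with $d(I_0,Z_i)\leq\tau/8$. As long as $d(I_0,I_j)<\tau/8$, the path from $I_j$ to $I_{j+1}$ stays in $\U_i$ by (a), and (c) gives
\begin{equation}\label{eqn:gain}
\alpha_i(I_{j+1})\geq\alpha_i(I_j)+\gamma.
\end{equation}
Since $\alpha_i$ takes values in $[0,2\tau]$, there is a first $m$ with $d(I_0,I_m)\geq\tau/8$, and $m\leq2\tau/\gamma$. By (b), we have $e_i(I_0,I_m)\leq mk\eps\leq\beta_0$. Lemma~\ref{lem:potential}(2) now gives $\alpha_i(I_m)-\alpha_i(I_0)>\beta_0$. Hence there are $j<m$ and a wall $(i,a)$, say the $\nu$-th, with
\[\alpha_i(I_j)\leq a<\alpha_i(I_{j+1}).\]
By \eqref{eqn:gain} and $\gamma\geq2h_\nu k\eps$, one of these two values differs from $a$ by at least $h_\nu k\eps$. Thus
\[u_\nu(I_{j+1})-u_\nu(I_j)\geq h_\nu.\]

On the other hand, $I_j\neq I_{j+1}$, so this pair lies in the support of $\Omega^2$. By (d), it is joined by a $\Phi^{(\nu)}$-path of length at most $2k/k_\nu$. The vertices of that path lie on a path in $\Gamma$ from $I_j$ of length at most $2k$, so they are within $\tau/4+\tau/8<\tau/2$ of $Z_i$. Now (e) gives $u_\nu(I_{j+1})-u_\nu(I_j)\leq6k/k_\nu$. This contradicts \eqref{eqn:heights}, and proves the claim.

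It follows that $1-E$ is invertible, so $\Omega$ is injective on $K^S$. Its nonzero entries join bars of opposite parity at distance at most $\tau/16<\delta$. The same argument applies to the bars of $N$, and Lemma~\ref{lem:matching} gives a $\delta$-matching.
\end{proof}

Without uniform connectedness, stability fails already for a single bar.

\begin{prop}[Theorem~\ref{thm:mainC}(2)]\label{prop:converse}
Suppose that a family of spreads $\X$ is not uniformly connected. Then there is $\delta>0$ such that, for each $\eps\in(0,\delta]$ and some $I\in\X$, the $\eps$-interleaved modules $K_I$ and $K_{I^\eps}$ are not $\delta$-matched. In particular, if $K_{I^s}\in\add(\X)$ for all $I\in\X$ and $s>0$, then the conclusion of Theorem~\ref{thm:global}(1) fails.
\end{prop}

\begin{proof}
Take $r$ for which no $s(r)$ exists, and put $\delta=r/2$. Given $\eps\leq\delta$, there is $I\in\X$ such that $I^r$ meets two components of $I^\eps$. These components are bars of $K_{I^\eps}$ with nonempty $\delta$-core. Both would have to be matched, but $K_I$ has only one bar.
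\end{proof}

\section{Examples and comparison to other invariants}\label{sec:examples}

We finish with some families to which the results apply, and with the limits of our methods.

\subsection{Uniformly connected families}

\begin{ex}\label{ex:families}
The following families are uniformly connected.
\begin{enumerate}
\item Single-source spreads, since a nonempty core has a least element. Dually, spreads with a greatest element.
\item Upsets and downsets, since their cores are again upsets and downsets of $\R^n$.
\item Spreads which are convex in the Euclidean sense. Here $I^r$ is Euclidean-convex, and two of its points at $\ell^\infty$-distance at most $r/2$ have their join in $I^{r/2}$. So one may take $s(r)=r/2$.
\item Any finite union of uniformly connected families.
\end{enumerate}
By Lemma~\ref{lem:bounded}, Theorem~\ref{thm:global} therefore applies to barcodes in which the shapes (1)--(3) are mixed arbitrarily, provided that the bars are contained in, or presented in, a fixed cube.
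\end{ex}

\subsection{The rank invariant}

Stability turns the additional discriminating power of single-source spreads into lower bounds for the interleaving distance. We illustrate this with the modules used in the proof of \cite[Theorem~1.3]{BBH}.

\begin{ex}
Let $A=[0,1)\times[0,\frac12)$ and $B=[0,\frac12)\times[0,1)$. The modules $M=K_A\oplus K_B$ and $N=K_{A\cap B}\oplus K_{A\cup B}$ have the same rank invariant, so no distance between rank invariants separates them. Now $A$ has area $1/2$, and its symmetric difference with either bar of $N$ has area $1/4$. For Lebesgue measure on $[0,2]^2$ we have $\lambda\leq4\eps$. Proposition~\ref{prop:volume} thus gives $d(M^{\oplus m},N^{\oplus m})\geq1/96$ for every $m\geq1$.
\end{ex}

\subsection{Open questions}

The linear order of the bound in Theorem~\ref{thm:mainA} is optimal, as one sees by shifting a single bar. When bars are instead compared by the interleaving distance, our bounds are not Lipschitz. We do not claim that the exponent in Corollary~\ref{cor:holder} is optimal, and the proof of Theorem~\ref{thm:global} gives a very small $\eps$. In particular, we do not decide the Lipschitz conjectures of \cite{Bje25}.

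Spreads enter Step~2 of the proof of Theorem~\ref{thm:global} in an essential way, because a morphism between nearby spreads determines a scalar. For general indecomposables, such a scalar would depend on the choice of a reference interleaving.

\begin{openq}
Does Theorem~\ref{thm:global}(1) hold for every totally bounded family of indecomposable modules in which no sequence converges to a direct sum of two modules, each at positive distance from zero?
\end{openq}

\end{document}
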